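\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\cyc{\mathrm{cyc}}

\title[Cyclic permutations avoiding 132 and 213]{A zigzag decomposition and the asymptotic number of cyclic permutations avoiding 132 and 213}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic number of cyclic permutations avoiding 132 and 213, the one pair of patterns of length 3 for which these permutations have not been counted. Up to an exponentially smaller error it is a constant, depending on the parity of $n$, times $\gamma^n$. Here $\gamma$ is a computable number with $1.31<\gamma<1.38$.

The proof reads a permutation alternately from its two ends. It extends to any fixed number of cycles, and it gives the asymptotic number of Frobenius parabolic and seaweed subalgebras of $\mathfrak{sl}_n$.
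\end{abstract}

\maketitle

\section{Introduction}

Cyclic permutations avoiding two patterns of length 3 were enumerated in \cite{AE,BC} for all pairs but $\{132,213\}$, which B\'ona and Cory left open. Let $c_n$ be the number of $n$-cycles avoiding this pair. Huang \cite{Hua} proved that $c_n\le n^22^{n/2}$, and estimated the growth rate experimentally at about $1.301$. The first nontrivial lower bound on the growth rate was recently given by Laudone \cite{Lau}. To our knowledge only bounds were known. We settle the asymptotic form of the problem by proving that
$$c_n=A_{n\bmod 2}\,\gamma^n+O(\theta^n),\qquad A_0,A_1>0,\quad \theta<\gamma,\quad 1.31<\gamma<1.38.$$
In particular, the growth rate lies strictly between the experimental estimate and $\sqrt2$. The constants are determined by geometrically convergent series. We do not obtain a closed formula for $c_n$.

The idea comes from Elizalde and Deutsch \cite{ED}. They read a Dyck path in zigzag, so that its nested factorizations $ABC$ with $|A|-|C|$ fixed turn into ordinary concatenations, and they used this to count fixed points in restricted permutations. In Section~\ref{sec:bij} we apply the same reading to compositions, and we obtain a bijection $\Psi$ that keeps track of the total number of cycles. In Section~\ref{sec:prop} we estimate the two kinds of pieces produced by $\Psi$ and deduce the formula above.

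Section~\ref{sec:gen} treats any fixed number of cycles and gives further terms of the asymptotic expansion. In Section~\ref{sec:lie} the results are applied to seaweed Lie algebras of given index.

\section{Preliminaries}

A \emph{composition} $a$ of $n=|a|$ divides $\{1,\dots,n\}$ into consecutive intervals, called \emph{blocks}. Its partial sums, including $0$ and $n$, are its \emph{cuts}. As in \cite{Hua}, $a$ is \emph{balanced} if $n/2$ is a cut. We write $ABC$ for the concatenation of three possibly empty compositions.

Let $\lambda_a$ be the involution that reverses every block of $a$, and let $\rho(i)=n+1-i$. The permutation $\pi_a=\rho\circ\lambda_a$ consists of increasing runs of consecutive values, placed in decreasing order. The map $a\mapsto\pi_a$ is a bijection onto the permutations avoiding 132 and 213 (see \cite{Hua}). Denote by $\cyc(a)$ the number of cycles of $\pi_a$. Let $c_{n,k}$ count the compositions of $n$ with $\cyc(a)=k$, so that $c_n=c_{n,1}$, and let $C_k(z)=\sum_nc_{n,k}z^n$.

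Following \cite{DK}, let $\Gamma_a$ be the graph on $\{1,\dots,n\}$ with one arc for each transposition of $\lambda_a$ and one for each transposition of $\rho$. Its components are \emph{paths}, possibly with one vertex, and closed \emph{loops}, possibly with two vertices. The product of the two involutions advances two arcs at a time, turning around at the ends of a path. It therefore has one cycle on each path and two on each loop:
\begin{equation}\label{eq:cyc}
\cyc(a)=\#\{\text{paths of }\Gamma_a\}+2\,\#\{\text{loops of }\Gamma_a\}.
\end{equation}
The middle point of a block of odd size is an end of a path. Hence $a$ has at most $2\cyc(a)$ odd blocks. For cyclic permutations this is the observation behind Huang's bound.

We write $F_1=F_2=1,F_3=2,\dots$ for the Fibonacci numbers, and $\varphi=(1+\sqrt5)/2$. There are $F_{L+2}$ binary words of length $L$ with no factor $11$.

\section{The bijection}\label{sec:bij}

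Let $a$ be a composition of $n$, and let $h=\lfloor n/2\rfloor$. Read its points in the order of \cite{ED}, namely $1,n,2,n-1,\dots$. The nested arcs of $\rho$ now join neighbors, just as centered tunnels become hills in \cite{ED}. For $1\le i\le h$, contract the arc $\{i,n+1-i\}$ to a vertex, called \emph{column} $i$. Draw the blocks of the left half of $a$ above the columns and those of the right half below them.

For $0\le g\le h$, \emph{gap} $g$ is the space after the first $g$ columns. It is an \emph{upper cut} if $g$ is a cut of $a$, and a \emph{lower cut} if $n-g$ is a cut of $a$. The upper and lower cuts determine $a$. A gap that is both comes from a centered factorization $a=ABC$ with $|A|=|C|$, and then no arc joins $B$ to $A$ or $C$.

For connected graphs we must move off center by one unit. Call a column \emph{isolated} if both of its points are blocks of size one. Column $i$ is a \emph{joint} if it is not isolated and one of the gaps $i-1,i$ is an upper cut while the other is a lower cut. A joint determines a unique factorization
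$$a=ABC,\qquad \{|A|,|C|\}=\{i-1,i\},$$
and the only arc that leaves $B$ is $\{i,n+1-i\}$. The \emph{sign} of the joint is $|A|-|C|$.

Next we describe what lies between two joints. A \emph{link} of length $m\ge1$ has vertices $0,\dots,m$, together with lower and upper blocks of one of two kinds:
\begin{enumerate}
\item the lower blocks divide $\{0,\dots,m-1\}$ and the upper ones divide $\{1,\dots,m\}$;
\item the lower blocks divide $\{0,\dots,m\}$ and the upper ones divide $\{1,\dots,m-1\}$.
\end{enumerate}
Its arcs join the symmetric points of each block. To \emph{concatenate} two links, identify the last vertex of one with the first vertex of the other. If necessary, turn the second link upside down, so that the common vertex lies in one upper and one lower block.

A connected link is called a \emph{bridge}. Since $0$ and $m$ have degree at most one, a bridge is a path from $0$ to $m$. Thus a link is a bridge exactly when its blocks are even and it has no loops. A concatenation is a bridge if and only if its factors are. The only bridge of length 1 is a single lower block of size 2.

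Two joints $i<j$ give a factorization $a=AUBVC$, where $A,C$ come from $i$ and $B$ comes from $j$. The blocks of $U$ and $V$ form a link on the columns $i,\dots,j$, which we turn upside down if $i$ has negative sign. The \emph{links of $a$} are the links between consecutive joints. A \emph{run} of $a$ is a maximal nonempty sequence of consecutive links of $a$ that are bridges. We regard each run as one bridge, by concatenation. A \emph{skeleton} is a composition all of whose runs have length 1.

If the link between $i$ and $j$ is a bridge, it can be \emph{replaced} by any other bridge. Keep $A$ and $C$, substitute the new blocks for $U$ and $V$ according to the sign of $i$, and reverse $B$ if the sign at the inner end has changed. Define
$$\Psi(a)=(s;b_1,\dots,b_t),$$
where $b_1,\dots,b_t$ are the runs of $a$ from the outside in, and $s$ is obtained by replacing each of them by the bridge of length 1.

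For example, $a=(1,4,1,4)$ gives the cyclic permutation $10\,6\,7\,8\,9\,5\,1\,2\,3\,4$. Its joints are columns 1 and 5. The link between them has lower block $\{0,1,2,3\}$ and upper block $\{1,2,3,4\}$, and it is the path $0,3,2,1,4$. The skeleton is $(1,1,2)$.

\section{Properties of $\Psi$}\label{sec:prop}

\begin{lemma}\label{lem:links}
If $\cyc(a)=k$, then at most $k-1$ links of $a$ are not bridges. Consequently $a$ has at most $k$ runs, and if it is a skeleton it has at most $2k$ joints.
\end{lemma}

\begin{proof}
Contract the columns. Merge everything outside the first joint with that joint, and everything inside the last joint with that one. The number of components does not increase, so it is at most $k$ by \eqref{eq:cyc}. What remains is the chain of links of $a$, glued at single vertices. Each disconnected link adds at least one component to this chain.
\end{proof}

\begin{theorem}\label{th:bij}
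The map $\Psi$ is a bijection from compositions to tuples $(s;b_1,\dots,b_t)$, where $s$ is a skeleton with $t\ge0$ runs and the $b_i$ are arbitrary bridges. If $\Psi(a)=(s;b_1,\dots,b_t)$ and $b_i$ has length $m_i$, then
\begin{enumerate}
\item $|a|=|s|+2\sum_i(m_i-1)$,
\item $\cyc(a)=\cyc(s)$,
\item $a$ is balanced if and only if $s$ is balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider one replacement in $AUBVC$. The blocks of a link of length $m$ have total size $2m$, which gives (1). In $\Gamma_a$, the points of $U$ and $V$ form a path attached to the rest of the graph by the arcs of the two joints. The replacement changes the length of this path and possibly reflects $B$ together with its arcs. So the numbers of paths and loops are preserved, which gives (2). The midpoint of the composition lies in $B$ or on its boundary, and it is reflected together with $B$. This gives (3).

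The end columns of the new bridge are joints, because each meets a block of even size. The joints and links outside the bridge are unchanged, up to turning them upside down. The joints inside it divide it into bridges. Thus replacing a run by any bridge produces exactly one run in its place. The inverse of $\Psi$ replaces the runs of $s$ by $b_1,\dots,b_t$.
\end{proof}

The usefulness of $\Psi$ comes from the fact that skeletons are much rarer than bridges. We begin with the skeletons.

\begin{lemma}\label{lem:skel}
For fixed $k$, the number of skeletons $s$ with $|s|=n$ and $\cyc(s)=k$ is at most $n^{O(1)}\varphi^{n/2}$.
\end{lemma}

\begin{proof}
Such a skeleton has at most $2k$ odd blocks, so the sequence of its upper cuts changes parity at most $2k$ times, and the same holds for its lower cuts. It has at most $2k$ joints and $k$ isolated columns. At most $k+1$ gaps are both upper and lower cuts. We can therefore divide the gaps $0,\dots,h$ into a bounded number of intervals so that, in every interval with more than one gap,
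\begin{itemize}
\item all upper cuts have the same parity, and so do all lower cuts;
\item an upper and a lower cut are never equal or adjacent.
\end{itemize}
The intervals and the parities can be chosen in $n^{O(1)}$ ways. It is enough to show that the cuts in an interval of $L$ gaps can be chosen in at most $n^{O(1)}\varphi^L$ ways.

Suppose that the two parities differ. Then each gap can be a cut on only one side, and adjacent gaps are not both cuts. There are at most $F_{L+2}$ choices.

Suppose that the parities agree. For each gap of that parity write $\mathsf u$, $\mathsf l$ or $\mathsf o$, according to whether it is an upper cut, a lower cut or neither. This gives a word of length at most $(L+1)/2$. Call a factor $\mathsf{ul}$ or $\mathsf{lu}$ a \emph{double joint}. The number of words of length $m$ without double joints is $O((1+\sqrt2)^m)$, since $1+\sqrt2$ is the largest eigenvalue of their transfer matrix.

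Merge the columns in pairs, each pair lying between two consecutive gaps of the given parity. A block lying between two double joints is a union of pairs, and its reversal maps pairs to pairs. After merging, consecutive double joints thus bound a link whose blocks have half the original sizes. The contraction in the proof of Lemma~\ref{lem:links} applies to these links, so at most $k-1$ of them are not bridges.

Hence the word splits into a bounded number of factors, each of which either has no double joint or describes a sequence of bridges. In the second case the halved blocks are even, so the letters $\mathsf u$ are confined to positions of one parity and the letters $\mathsf l$ to positions of the other. This leaves $O(2^m)$ choices for a factor of length $m$. Altogether there are at most $n^{O(1)}(1+\sqrt2)^{L/2}$ choices, and $1+\sqrt2<\varphi^2$.
\end{proof}

Now consider a link of length $m$ with even blocks. It has $m+2$ gaps, counting the two outer ones, and lower and upper cuts can only occur at alternate gaps. Write $1$ at each cut and $0$ elsewhere. This encodes such links bijectively by the binary words of length $m+2$ that begin and end with $11$. The other occurrences of $11$ mark the vertices where the link splits as a concatenation.

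Call a bridge \emph{prime} if it does not split, and let $p_m$ be the number of prime bridges of length $m$. The encoding shows that
\begin{equation}\label{eq:fib}
p_1=1,\qquad p_2=0,\qquad p_m\le F_{m-2}\quad(m\ge3).
\end{equation}
So $P(u)=\sum_mp_mu^m=u+u^4+3u^6+\cdots$ converges for $|u|<1/\varphi=0.618\ldots$. Every bridge factors uniquely into primes, as in Kesten's decomposition of self-avoiding walks \cite{Kes}. The generating function for all bridges is therefore
$$Q(u)=\frac{P(u)}{1-P(u)}.$$

\begin{lemma}\label{lem:root}
The equation $P(u)=1$ has a unique root $r$ in $(0,1/\varphi)$, and $0.526<r\le0.582$. It is simple, and it is the only complex root with $|u|\le r$.
\end{lemma}

\begin{proof}
First we show that $p_3=p_5=p_7=0$. For odd $m\ge3$, a bridge needs at least two lower blocks, since otherwise $0$ is joined directly to $m$. If it is prime, its first and last lower blocks have size at least 4. This excludes $m=3,5$. For $m=7$, primality forces lower blocks of sizes $4,4$ and one upper block of size 6, and then $\{1,2,5,6\}$ is a loop. By \eqref{eq:fib},
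$$P(u)\le u+\frac{u^3}{1-u-u^2}-u^3-2u^5-5u^7,$$
and the right side is less than $0.99$ at $u=0.526$.

For the other bound we use a transfer matrix that records connections, as is done for meanders in \cite{Jen}. Build a link from left to right, always adding a block of some even size $2j$ to the side that is behind. At the start, vertex $0$ is regarded as covered from above.

At each stage, number the vertices covered on only one side as $1,\dots,d$. If no loop has been formed, one of them is connected to the initial vertex and the others are connected in pairs. We record this \emph{state} as a composition of $d$. The part 1 stands for the distinguished vertex, and an even part stands for a set of nested pairs. The next block adds the arcs $\{i,2j+1-i\}$.

For instance, state $41$ has the pairs $\{1,4\},\{2,3\}$ and distinguished vertex 5. With $j=4$ we get the paths $5,4,1,8$ and $6,3,2,7$, so the new state, on the vertices $6,7,8$, is $21$. The other entries of the following table are traced in the same way, and none of them forms a loop. A dash is a move that we do not use.
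$$\begin{array}{c|cccccc|c}
\text{state}&j=1&2&3&4&5&6&v\\ \hline
1&1&21&41&61&81&-&1\\
21&-&1&12&212&412&612&0.599\\
12&1&-&21&221&421&-&0.722\\
41&21&-&1&21&14&-&0.667\\
14&21&1&-&21&41&-&0.800\\
212&-&1&1&-&212&-&0.574\\
221&-&-&-&12&-&-&0.082\\
61&221&21&-&1&12&41&0.439\\
412&212&-&1&-&21&-&0.571\\
421&221&-&-&1&-&14&0.193\\
81&421&41&21&-&1&21&0.546\\
612&-&212&-&1&1&-&0.375
\end{array}$$

A nonempty walk from state $1$ to itself builds a bridge whose length is the sum of the values of $j$, and different walks build different bridges. Let $M$ be the matrix of the table, with weight $0.582^j$ on each move. These six weights are at least
$$0.582,\quad0.3387,\quad0.1971,\quad0.1147,\quad0.0667,\quad0.0388.$$
Substituting them row by row gives $Mv\ge v$ for the vector $v$ in the last column. For example, the first entry of $Mv$ exceeds $1.003$. The matrix $M$ is irreducible, and its spectral radius is thus at least 1. So the total weight of the closed walks at state $1$ is infinite. Hence the series $Q$ diverges at $0.582$, which means that $P(0.582)\ge1$.

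Since $P$ is increasing with positive derivative, $r$ exists, is unique and is simple. If $|u|\le r$ and $P(u)=1$, then every term $p_mu^m$ must equal $p_mr^m$. As $p_1=1$, we get $u=r$.
\end{proof}

Put $\gamma=r^{-1/2}$. By Lemma~\ref{lem:root}, $1.31<\gamma<1.38$, whereas $\sqrt\varphi<1.28$. Fix $\theta$ with $\sqrt\varphi<\theta<\gamma$ such that $r$ is the only root of $P(u)=1$ with $|u|\le\theta^{-2}$.

Let $S_{k,t}(z)=\sum_sz^{|s|-2t}$, summed over the skeletons $s$ with $t$ runs and $\cyc(s)=k$. Lemma~\ref{lem:links} and Theorem~\ref{th:bij} give
\begin{equation}\label{eq:gf}
C_k(z)=\sum_{t=0}^kS_{k,t}(z)\,Q(z^2)^t.
\end{equation}
By Lemma~\ref{lem:skel}, each $S_{k,t}$ is analytic for $|z|\le1/\theta$. In this disk the only singularities of $Q(z^2)$ are simple poles at $\pm1/\gamma$, near which
\begin{equation}\label{eq:pole}
Q(z^2)\sim\frac1{rP'(r)\,(1-\gamma^2z^2)}.
\end{equation}

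Take $k=1$, separate the even and odd parts of \eqref{eq:gf}, and extract coefficients \cite[Theorem IV.10]{FS}. The compositions $(1,1,2)$ and $(1,2,2)$ are skeletons with one run, and they give the cyclic permutations $4312$ and $53412$. So the even and odd parts of $S_{1,1}$ are both positive at $1/\gamma$. This proves our main result.

\begin{theorem}\label{th:main}
The number of cyclic permutations of length $n$ avoiding 132 and 213 is
$$c_n=A_{n\bmod2}\,\gamma^n+O(\theta^n),$$
where $\theta<\gamma$, $P(\gamma^{-2})=1$ and $1.31<\gamma<1.38$. The constants are
$$A_\varepsilon=\frac1{rP'(r)}\sum_s\gamma^{2-|s|}>0,$$
summed over the skeletons $s$ with one run, $\cyc(s)=1$ and $|s|\equiv\varepsilon\pmod2$.
\end{theorem}

The number $\gamma$ can be computed to any precision with a certified error. Keep the coefficients $p_m$ for $m\le N$, where $N\ge2$, and replace the later ones first by $0$ and then by $F_{m-2}$. By \eqref{eq:fib}, the two resulting equations have roots on either side of $r$. Both series have derivative at least 1, so these roots are within $O((\varphi r)^N)=O(0.95^N)$ of $r$.

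\section{Generalizations}\label{sec:gen}

Equation \eqref{eq:gf} holds for every $k$. It shows that each additional cycle contributes a factor of order $n$.

\begin{theorem}\label{th:k}
For each $k\ge1$ there are polynomials $R_{k,0}$ and $R_{k,1}$ of degree exactly $k-1$, with positive leading coefficients, such that
$$c_{n,k}=R_{k,n\bmod2}(n)\,\gamma^n+O(\theta^n).$$
For even $n$, a formula of the same form holds for the number of balanced compositions of $n$ with $\cyc(a)=k$.
\end{theorem}

\begin{proof}
By \eqref{eq:gf}, the only singularities of $C_k$ with $|z|\le1/\theta$ are poles of order at most $k$ at $\pm1/\gamma$. This gives the formula with degrees at most $k-1$. By \eqref{eq:pole}, the coefficient of $n^{k-1}$ in $R_{k,\varepsilon}$ is
$$\frac{1}{2^{k-1}(k-1)!\,(rP'(r))^k}\sum_s\gamma^{2k-|s|},$$
summed over the skeletons with $k$ runs, $\cyc(s)=k$ and $|s|\equiv\varepsilon\pmod2$. By Theorem~\ref{th:bij}(3), the same argument counts balanced compositions if we sum over balanced skeletons.

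It remains to see that these sums are not empty. Given a skeleton $s$, form the concatenation $(1,1)\,s\,(2)$. The four new points form a path of their own, so the number of cycles increases by one. Columns 1 and 2 bound a bridge of length 1. The next link is disconnected, because gap 2 is both an upper and a lower cut. So we have a skeleton with one more run and the same parity, which is balanced if $s$ is. Apply this step $k-1$ times to the balanced skeleton $(1,1,2)$ and to $(1,2,2)$.
\end{proof}

Joints are factorizations that are off center by one unit. Allowing any bounded offset, in the spirit of \cite[Section 5]{ED}, extends the expansion down to $2^{1/4}=1.189\ldots$.

\begin{theorem}\label{th:mero}
Each $C_k(z)$ continues meromorphically to $|z|<2^{-1/4}$. Hence, for every $\eta>2^{1/4}$, the number $c_{n,k}$ equals a finite sum of terms $\alpha n^j\zeta^n$ plus $O(\eta^n)$.
\end{theorem}

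\begin{proof}
Fix $K\ge1$. Start from the factorization $a=ABC$ with $A$ and $C$ empty. At each step, move the first block of $B$ to $A$ if $|A|\le|C|$, and otherwise move the last block of $B$ to $C$. Let $d$ be the absolute value of $|A|-|C|$. Call a stage \emph{narrow} if $d\le K$ and $|B|\ge d$. The second condition says that $|A|,|C|\le n/2$, so if it holds at one stage it holds at all earlier ones.

At a narrow stage exactly $d$ arcs leave $B$. The \emph{type} of the stage records $|A|-|C|$, which of these arcs are connected to each other outside $B$, and the contribution to \eqref{eq:cyc} of the components disjoint from $B$. We only need types where this contribution is at most $k$, and there are finitely many of them. The type and the blocks moved afterwards determine all later types, as well as $\cyc(a)$.

Cutting the process at its narrow stages, we see that $C_k(z)$ is an entry of $(I-T(z))^{-1}f(z)$. Here the finite matrix $T$ counts, by total size, the sequences of blocks leading from one narrow stage to the next. The vector $f$ counts the sequences that follow the last narrow stage and give $\cyc(a)=k$.

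Consider such a sequence of total size $N$. It has at most $2k+K$ odd blocks. Call a block \emph{leading} if its size exceeds the value of $d$ just before it is moved. A leading block raises $d$ by at most its size, and any other block lowers $d$ by its size. So the nonleading blocks have total size at most $(N+K)/2$. Since boundedly many of them are odd, their sizes can be chosen in $N^{O(1)}2^{N/4}$ ways.

After a leading block of size at most $K$, either the stage is narrow or $|B|<K$. Thus there are at most $N/K+K+1$ leading blocks. Their endpoints within the sequence can be chosen in $O(e^{\delta_KN})$ ways, where $\delta_K\to0$ as $K\to\infty$.

The entries of $T$ and $f$ are therefore analytic for $|z|<2^{-1/4}e^{-\delta_K}$. Since $T(0)=0$, the determinant of $I-T$ is not identically zero, and $C_k$ is meromorphic in this disk. Now let $K\to\infty$.
\end{proof}

We do not know whether $\gamma$ is algebraic, or whether $C_1(z)$ is D-finite.

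\section{Connection to seaweed Lie algebras}\label{sec:lie}

Given two compositions $a,b$ of $m$, the \emph{standard seaweed} $\mathfrak q(a,b)\subseteq\mathfrak{sl}_m(\mathbb C)$ consists of the traceless matrices that are block upper triangular with respect to $a$ and block lower triangular with respect to $b$. The case $b=(m)$ gives the \emph{standard parabolic} subalgebras. The \emph{index} of a Lie algebra is the least dimension of the kernel of the form $(x,y)\mapsto\xi([x,y])$, as $\xi$ ranges over the linear functionals. Algebras of index 0 are called \emph{Frobenius}.

\begin{theorem}[\cite{DK}]\label{th:DK}
If the graph on $\{1,\dots,m\}$ formed by the arcs of $\lambda_a$ and $\lambda_b$ has $p$ paths and $\ell$ loops, then $\mathfrak q(a,b)$ has index $p+2\ell-1$.
\end{theorem}

Duflo and Yu \cite{DY} generate the Frobenius parabolic and seaweed subalgebras recursively, and they prove polynomiality results for those with nearly the largest possible number of blocks. Lu \cite{Lu} proves a central limit theorem for the number of cycles of $\lambda_a\lambda_b$ with $a$ and $b$ uniformly random, which describes the typical index. Our results count all the subalgebras of a fixed index.

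\begin{corollary}
Fix $j\ge0$. The number of standard parabolic subalgebras of $\mathfrak{sl}_m(\mathbb C)$ of index $j$ is
$$R_{j+1,m\bmod2}(m)\,\gamma^m+O(\theta^m).$$
The number of standard seaweeds of index $j$ is
$$W_j(m)\,\gamma^{2m}+O(\theta^{2m}),$$
where $W_j$ is a polynomial of degree exactly $j$. In particular, the number of Frobenius standard seaweeds is asymptotic to a positive constant times $\gamma^{2m}$, with $1.71<\gamma^2<1.91$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:DK} and \eqref{eq:cyc}, the index of $\mathfrak q(a,(m))$ is $\cyc(a)-1$. So the first number is $c_{m,j+1}$, and Theorem~\ref{th:k} applies.

For the second, let $e$ be the concatenation of $a$ and the reverse of $b$. This identifies the pairs $(a,b)$ with the balanced compositions of $2m$; the same unfolding is used for meanders in \cite{KL}. When $e$ is read in zigzag, its upper blocks are those of $a$ and its lower blocks are those of $b$. Contracting the columns of $\Gamma_e$ thus gives the graph of Theorem~\ref{th:DK}, with the same numbers of paths and loops. Hence $\mathfrak q(a,b)$ has index $\cyc(e)-1$, and the result follows from the balanced case of Theorem~\ref{th:k}.
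\end{proof}

\end{document}
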